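# Exact solution and global dynamics of the full order parameter equations for globally coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the four-dimensional system for the mean field and the shape parameter of a population of nonidentical Stuart–Landau oscillators. It has previously been solved only on the invariant manifold where the two order parameters are orthogonal. We remove this restriction for all values of the coupling and of the frequency spread. The general solution is obtained as a series of quadratures that converges for all initial data and all $t\ge0$. We prove that a solution has a finite expression in quadratures if and only if it lies on the orthogonal manifold or is one of two rotating waves. An explicit Lyapunov function gives the long-time behavior of every trajectory, the exact condition for the manifold to be globally attracting, and a new boundary in the phase diagram.

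## 1. Introduction

Populations of self-sustained oscillators, from lasers to living cells, adjust their rhythms through a common field. When amplitudes respond to this field as well as phases, locking competes with amplitude death and with large oscillations of the field itself. The standard model of this competition is the ensemble of globally coupled Stuart–Landau oscillators [1].

Low-dimensional descriptions of such ensembles are rare. For phase oscillators there is the Ott–Antonsen manifold, whose ability to capture the long-time dynamics required a separate study [2]. Exact reductions with amplitudes are known for complex Riccati units [3] and for Stuart–Landau units with special couplings [4]. For ordinary diffusive coupling, rigorous classifications have been given for two oscillators and for equal frequencies [5].

For general populations, De Monte and d'Ovidio [6] derived approximate closed equations for two complex order parameters. They noted an invariant manifold on which these are orthogonal, and asserted without proof that it attracts at strong coupling and small displacements. Pritula, Prytula and Usatenko [7] integrated the equations on this manifold and classified the planar phase portraits. They argued for attractivity in the limit of infinite coupling, and left open both the general stability problem and the solution off the manifold.

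We settle both questions. Section 2 introduces the equations. Section 3 determines the limit of every trajectory and completes the phase diagram of [7]. Section 4 constructs the general solution, and section 5 finds all solutions that have a closed form.

## 2. Two order parameter system

The population is described by

$$
\dot z_j=(1+i\omega_j-|z_j|^2)z_j+\frac KN\sum_{l=1}^N(z_l-z_j),\qquad K\ge0,
$$

where the frequencies have mean $\omega_0$ and standard deviation $\sigma$. The order parameters are the averages $Z=\langle z_j\rangle$ and $W=\langle(\omega_j-\omega_0)(z_j-Z)\rangle$. In the frame rotating at $\omega_0$, the reduction of [6] reads

$$
\dot Z=(1-|Z|^2)Z+iW,\qquad 
\dot W=i\sigma^2Z+(1-K-2|Z|^2)W-Z^2W^*. \tag{1}
$$

All our statements concern system (1). Throughout, $C$ and $c$ in estimates denote positive constants that may depend on the trajectory.

Put

$$
\mu=1-\frac K2,\qquad \delta=\sigma^2-\frac{K^2}4,\qquad \xi=\mu+\sqrt{-\delta},\qquad \eta=\mu-\sqrt{-\delta},
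$$

so that $\xi$ and $\eta$ are the parameters of [7] and $\xi\eta=\mu^2+\delta=1-K+\sigma^2$. Introduce

$$
U=iW+\tfrac K2Z,\qquad \rho=|Z|^2,\qquad Q=|U|^2,\qquad P+iL=Z^*U .
$$

Then $L=\operatorname{Re}(Z^*W)$, and the orthogonal manifold is $M=\{L=0\}$. System (1) becomes

$$
\dot Z=(\mu-\rho)Z+U,\qquad \dot U=(\mu-\rho)U-(\delta+2iL)Z. \tag{2}
$$

The quadratic quantities satisfy $\rho Q=P^2+L^2$ and

$$
\begin{aligned}
\dot\rho&=2(\mu-\rho)\rho+2P, & \dot P&=2(\mu-\rho)P+Q-\delta\rho,\\
\dot L&=(2\mu-4\rho)L, & \dot Q&=2(\mu-\rho)Q-2\delta P-4L^2 .
\end{aligned}\tag{3}
$$

The quadratic invariant of [7] extends off $M$. Indeed, (3) gives

$$
H=|U-\mu Z|^2+\xi\eta(\rho-2\mu),\qquad \dot H=-2\rho H-4L^2. \tag{4}
$$

Hence $H\le\max(H(0),0)$, so $|U-\mu Z|^2\le C(1+\rho)$ and $\dot\rho\le-2\rho^2+C(1+\rho)$. Every solution therefore exists and is bounded for $t\ge0$.

We use two further forms of the equations. For the first, set

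$$
g=\exp\Big(2\int_0^t\rho\,ds\Big)\ge1,\qquad X=\sqrt g\,e^{-\mu t}Z .
$$

Then $\dot X=\sqrt g\,e^{-\mu t}U$ and, with $L_0=L(0)$,

$$
\ddot X+(\delta+2iL)X=0,\quad \dot g=2e^{2\mu t}|X|^2,\quad L=\frac{L_0e^{2\mu t}}{g^2},\quad \operatorname{Im}(X^*\dot X)=\frac{L_0}{g}. \tag{5}
$$

Let $S(t)=\sin(\sqrt\delta\,t)/\sqrt\delta$, which is real for either sign of $\delta$ and equals $t$ for $\delta=0$. Define the elementary functions

$$
X_0=Z(0)\dot S+U(0)S,\qquad g_0=1+2\int_0^te^{2\mu s}|X_0(s)|^2ds. \tag{6}
$$

On $M$ we have $Z=e^{\mu t}X_0/\sqrt{g_0}$, which is the solution found in [7].

The second form applies off $M$, where $Z$ never vanishes. Writing $Z=\sqrt\rho\,e^{i\theta}$ and $U/Z=x+iy$, we obtain

$$
\dot\rho=2\rho(\mu+x-\rho),\qquad \dot x=y^2-x^2-\delta,\qquad \dot y=-2(x+\rho)y,\qquad \dot\theta=y=\frac L\rho. \tag{7}
$$

## 3. Phase diagram and invariant manifolds

### A Lyapunov function

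For the operator $Tf=\dot f+(4\rho-2\mu)f$, equations (3) give

$$
\begin{gathered}
T1=4\rho-2\mu,\qquad T\rho=2\rho^2+2P,\qquad T(\rho^2)=2\mu\rho^2+4\rho P,\\
TQ=4P^2-2\rho Q-2\delta P,\qquad T(\rho P)=2\mu\rho P+2P^2+\rho Q-\delta\rho^2 .
\end{gathered}
$$

Consequently the polynomial

$$
\Psi=2Q+4\rho P-2\mu\rho^2+(2\delta+4\mu^2)\rho-\mu^3
$$

satisfies $T\Psi=\Phi$, where $\Phi$ is a sum of squares:

$$
\Phi=(4P+\mu^2)^2+\mu^2(2\rho-\mu)^2 .
$$

Since $TL=0$, off $M$ we have

$$
V=\frac{\Psi}{|L|},\qquad \dot V=\frac{\Phi}{|L|}\ge0. \tag{8}
$$

Suppose that $\mu>0$ and that $\Phi$ vanishes on a time interval. Then (3) gives

$$
\rho=\frac\mu2,\qquad P=-\frac{\mu^2}4,\qquad Q=\frac{\delta\mu}2+\frac{\mu^3}4,\qquad L^2=\frac{\mu^2\Omega^2}4, \tag{9}
$$

where

$$
\Omega^2=\delta+\frac{\mu^2}4=\sigma^2-\frac{(3K-2)(K+2)}{16}.
$$

For $\Omega^2>0$ these are two *rotating waves*, each defined up to a constant phase:

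$$
Z=\sqrt{\mu/2}\;e^{i(\pm\Omega t+\theta_0)},\qquad W=\Big(\pm\Omega+i\,\frac{K+2}4\Big)Z. \tag{10}
$$

They correspond to the equilibria $(\rho,x,y)=(\mu/2,-\mu/2,\pm\Omega)$ of (7), with characteristic equation

$$
\lambda^3+4\delta\lambda+8\mu\Omega^2=0 .
$$

The roots have zero sum and negative product, so one is negative and the other two have positive real parts. Restoring the phase $\theta$, each wave has a two-dimensional stable manifold in the four-dimensional phase space.

Now take any solution with $L_0\neq0$.

- If $\mu<0$, then $L\to0$ by (3).
- If $\mu=0$, then $L^2\le\rho Q\le C\rho$ gives $d|L|/dt\le-c|L|^3$, so again $L\to0$.
- If $\mu>0$ and $V\to+\infty$, then $L\to0$ because $\Psi$ is bounded.
- If $\mu>0$ and $V$ stays bounded, then $\int_0^\infty\Phi\,dt<\infty$. Thus $\Phi$ vanishes on the $\omega$-limit set, where (9) must hold. The solution tends to a rotating wave if $\Omega^2>0$, and $L\to0$ if $\Omega^2=0$.

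We have proved the following.

**Result 1.** *The manifold $M$ attracts every trajectory of (1) if and only if $K\ge2$ or $16\sigma^2\le(3K-2)(K+2)$. For all other parameters it attracts every trajectory outside the stable manifolds of the waves (10), which have codimension two.*

It remains to find which motion on $M$ is selected. We number the regions of the $(K,\sigma)$ plane as in [7].

### Amplitude death: $\mu\le0$, $\xi\eta\ge0$ (regions II and III)

Here $H$ is nonnegative and nonincreasing. On the $\omega$-limit set it equals a constant $H_\infty$, and $\rho H_\infty=0$ there by (4).

If $H_\infty>0$, then $Z\equiv0$ on this set, and hence $U\equiv0$. If $H_\infty=0$, then $U=\mu Z$ and $\dot\rho\le-2\rho^2$ on it. The only nonnegative solution of this inequality that is bounded for all real $t$ is $\rho=0$. Thus every trajectory tends to the origin.

### Large oscillations: $\mu>0$, $\delta=\nu^2>0$ (region I)

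Consider a nonzero solution that does not tend to a rotating wave. We first show that $L$ decays exponentially, and may assume $L_0\ne0$.

Since $\Omega^2>0$, (9) shows that $\Phi$ cannot vanish for a unit of time on a trajectory in $M$. The $\omega$-limit set is a compact subset of $M$, so $\int_t^{t+1}\Phi\,ds\ge c$ for large $t$. Also $V\to+\infty$, so eventually $0<\Psi\le C$ and

$$
\frac{d}{dt}\ln V=\frac\Phi\Psi\ge\frac\Phi C .
$$

Hence $V$ grows exponentially, and $|L|=\Psi/V$ decays exponentially.

Apply variation of constants to the first equation of (5). The vector $\mathbf a$ of coefficients of $\cos\nu t$ and $\sin\nu t$ obeys $|\dot{\mathbf a}|\le C|L||\mathbf a|$, so it converges exponentially to a nonzero limit $(A,B)$. Let $X_\infty=A\cos\nu t+B\sin\nu t$. By (5), $ge^{-2\mu t}$ approaches exponentially the positive periodic function

$$
2\int_{-\infty}^te^{-2\mu(t-s)}|X_\infty(s)|^2ds .
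$$

In particular $g\to\infty$, and the last relation in (5) gives $\operatorname{Im}(A^*B)=0$. Therefore $X_\infty$ is a complex constant times $\cos\tau$, with $\tau=\nu t+\varphi$. Evaluating the integral, we find

$$
(Z,U)=\frac{e^{i\theta_\infty}(\cos\tau,\,-\nu\sin\tau)}{\sqrt{p(\tau)}}+O(e^{-ct}),\qquad
p(\tau)=\frac1{2\mu}+\frac{\mu\cos2\tau+\nu\sin2\tau}{2(\mu^2+\nu^2)}. \tag{11}
$$

This is the limit cycle of [7], approached with definite phases $\theta_\infty$ and $\varphi$.

### Locking: $\delta=-\kappa^2\le0$, $\kappa\ge0$, $\xi>0$ (regions IV and V)

The nonzero stationary states form the circle $\Sigma_\xi=\{\rho=\xi,\ U=\kappa Z\}$ and, if $\eta>0$, the circle $\Sigma_\eta=\{\rho=\eta,\ U=-\kappa Z\}$. On $M$, formula (6) gives convergence to a point of $\Sigma_\xi$ unless $U=-\kappa Z$. In the latter case $\dot Z=(\eta-\rho)Z$. Off $M$ there are two cases.

*(a) $x\ge-\kappa$ at some time.* Since $\dot x>\kappa^2-x^2$, we have $x>-\kappa$ afterwards. Comparison with $\dot x=\kappa^2-x^2$ gives

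$$
x\ge\kappa-Ce^{-2\kappa t}\quad(\kappa>0),\qquad x>0\quad(\kappa=0). \tag{12}
$$

By (7), $\liminf\rho\ge\xi$, so $y$ decays exponentially. Then $x\to\kappa$, $\rho\to\xi$, and $\theta$ converges. The solution tends to a point of $\Sigma_\xi$.

*(b) $x<-\kappa$ for all $t\ge0$.* Assume that the solution does not tend to a rotating wave, so that $L\to0$. We have $\dot\rho\le2\rho(\eta-\rho)$.

If $\mu\le0$, then $\kappa>0$ and $\eta<0$, so $\rho\to0$. Once $\rho<\kappa$, the quantity $|y|$ increases and

$$
\frac d{dt}\frac{x}{|y|}=\frac{\kappa^2-\rho^2+(x+\rho)^2+y^2}{|y|}\ge|y| .
$$

This would make $x$ positive, a contradiction.

If $\mu>0$ and $\eta\le\mu/2$, then $\rho\le\mu/2+Ce^{-\mu t}$. By (3), $L$ cannot tend to zero, again a contradiction. Hence $\mu>0$ and $\eta>\mu/2$, the latter being equivalent to $\Omega^2>0$.

Each trajectory in the $\omega$-limit set lies in $M$ and satisfies $P\le-\kappa\rho$ at all times. Up to a constant phase, its function $X$ is $ae^{\kappa t}+be^{-\kappa t}$ with real $a,b$, or $at+b$ if $\kappa=0$. The inequality $X(\dot X+\kappa X)\le0$ forces $a=0$, so $U=-\kappa Z$ on the limit set.

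It follows that $\dot\rho=2\rho(\eta-\rho)+o(1)$, and $\rho$ tends to $0$ or $\eta$. The first is impossible, because $|L|$ would then grow exponentially. Thus $\rho\to\eta$, $L$ decays exponentially, and the solution tends to a point of $\Sigma_\eta$.

The corresponding equilibrium $(\eta,-\kappa,0)$ of (7) has eigenvalues $-2\eta$, $2\kappa$ and $2\mu-4\eta<0$. For $\kappa>0$ the stable manifold of $\Sigma_\eta$ is therefore a hypersurface. For $\kappa=0$ the two circles coincide.

**Result 2.** *The following table gives the limit of every nonzero solution of (1).*

| Region | Parameters | Limit | Exceptional data |
|---|---|---|---|
| I | $K<2$, $K<2\sigma$ | a cycle (11) | stable manifolds of the waves |
| II, III | $2\le K\le1+\sigma^2$ | the origin | none |
| IV | $K>1+\sigma^2$ | a point of $\Sigma_\xi$ | the plane $U=-\kappa Z$, attracted to the origin |
| Va | $K<2$, $K\le1+\sigma^2$, $\Omega^2\le0$ | a point of $\Sigma_\xi$ | the plane $U=-\kappa Z$, attracted to $\Sigma_\eta$ (to the origin if $\eta=0$) |
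| Vb | $2\sigma\le K<2$, $\Omega^2>0$ | a point of $\Sigma_\xi$ | stable manifolds of the waves and, if $K>2\sigma$, of $\Sigma_\eta$ |

*The exceptional data have measure zero.*

The curve $16\sigma^2=(3K-2)(K+2)$ separating Va from Vb runs from $(\sigma,K)=(0,2/3)$ to $(1,2)$. On it the rotating waves branch off $\Sigma_\eta$. This bifurcation is transverse to $M$, so it cannot be seen in the planar system.

## 4. Analytical results

Let $R=|X|^2$. From (5),

$$
\ddot R=2|\dot X|^2-2\delta R,\qquad \frac{d}{dt}|\dot X|^2=-\delta\dot R-\frac{4LL_0}g,
$$

and hence

$$
\dddot R+4\delta\dot R=-8L_0^2e^{2\mu t}g^{-3}.
$$

The function $|X_0|^2$ solves the homogeneous equation with the same initial data as $R$. The Green function of the operator on the left is $S^2/2$. Solving for $R$ and integrating $\dot g=2e^{2\mu t}R$, we reduce (1) to one scalar equation:

$$
g=g_0-\varepsilon\,\mathcal I[g^{-3}],\qquad \varepsilon=L_0^2, \tag{13}
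$$

where

$$
\mathcal I[f](t)=\int_0^tk(t-s)e^{4\mu s}f(s)\,ds,\qquad k(t)=8\int_0^te^{2\mu s}S(s)^2ds .
$$

The kernel $k$ is elementary, and it is nonnegative for all $K$ and $\sigma$.

Keeping $g_0$ fixed, we seek $g$ in the form

$$
g=g_0-\sum_{n\ge1}\varepsilon^ng_n,\qquad g^{-3}=\sum_{n\ge0}\varepsilon^nb_n. \tag{14}
$$

Equation (13) and the identity $g\,\partial_\varepsilon(g^{-3})=-3g^{-3}\partial_\varepsilon g$ give the recursion

$$
b_0=g_0^{-3},\qquad g_{n+1}=\mathcal I[b_n],\qquad b_n=\frac1{ng_0}\sum_{j=1}^n(n+2j)\,g_jb_{n-j}. \tag{15}
$$

All $g_n$ and $b_n$ are nonnegative. This allows the true solution to serve as a majorant, with no smallness assumption on $\varepsilon$.

Let $G_n=g_0-\sum_{j=1}^n\varepsilon^jg_j$. By (13), $G_0\ge g$. Suppose that $G_n\ge g$. Then $0\le g_0-G_n<g_0$, so the binomial expansion of $G_n^{-3}$ about $g_0$ converges. Its terms are nonnegative, and those of order at most $n$ in $\varepsilon$ add up to $\sum_{j\le n}\varepsilon^jb_j$. Therefore

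$$
\sum_{j\le n}\varepsilon^jb_j\le G_n^{-3}\le g^{-3},\qquad 
G_{n+1}=g_0-\varepsilon\,\mathcal I\Big[\sum_{j\le n}\varepsilon^jb_j\Big]\ge g .
$$

Thus $G_n$ decreases to a limit $G\ge g\ge1$. Rearranging nonnegative terms gives $\sum\varepsilon^jb_j=G^{-3}$, so $G$ solves (13) by monotone convergence. The map $g\mapsto g^{-3}$ is Lipschitz on $[1,\infty)$, and Gronwall's inequality yields $G=g$.

The remainder is

$$
G_n-g=\varepsilon\,\mathcal I[r_n],\qquad r_n=g^{-3}-\sum_{j<n}\varepsilon^jb_j,\qquad 0\le r_n\le g^{-3},\quad r_n\to0. \tag{16}
$$

Since $k(0)=\dot k(0)=0$, dominated convergence shows that $G_n$, $\dot G_n$ and $\ddot G_n$ converge uniformly on bounded intervals. For $L_0\ne0$ the order parameters are recovered from

$$
|Z|^2=\frac{\dot g}{2g},\qquad \theta=\theta(0)+2L_0\int_0^t\frac{e^{2\mu s}}{g\dot g}\,ds,\qquad iW=\dot Z-(1-|Z|^2)Z. \tag{17}
$$

The series also has no secular error. Let $\delta\ne0$ and $\operatorname{Re}\xi\neq0$, and put $\gamma=\max(\operatorname{Re}\xi,0)$. Then $k,\dot k\le Ce^{2\gamma t}$ and $\mu<2\gamma$.

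For data with $L_0\ne0$ that are not exceptional in Result 2, we have $g\ge ce^{2\gamma t}$. This is trivial for $\gamma=0$, and it was shown above for region I. In the locking regime it follows from (5) and (12), because $d\ln|X|/dt=x$. Now (16) gives

$$
\sup_{t\ge0}\frac{|G_n-g|+|\dot G_n-\dot g|}{g}\le C\int_0^\infty e^{(4\mu-2\gamma)s}r_n(s)\,ds .
$$

The integrand is at most $Ce^{(4\mu-8\gamma)s}$, which is integrable. The right-hand side therefore tends to zero.

**Result 3.** *For all $K$, $\sigma$ and all initial data off $M$, formulas (6), (14), (15) and (17) give the solution of (1) for all $t\ge0$. If $\delta\neq0$, $\operatorname{Re}\xi\ne0$ and the data are not exceptional, then $\dot G_n/(2G_n)$ converges to $|Z|^2$ uniformly on the whole half-line.*

On $M$ the series reduces to its first term, which is the solution of [7].

## 5. Analysis of the results

We now ask when the infinite series can be replaced by a finite formula. A germ of a function is *expressible by quadratures* (Liouvillian) if it belongs to a finite tower of fields of meromorphic germs,

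$$
\mathbb C=F_0\subset F_1\subset\dots\subset F_m,\qquad F_j=F_{j-1}(z),
$$

where at each step $z$ is algebraic over $F_{j-1}$, or $\dot z\in F_{j-1}$, or $\dot z/z\in F_{j-1}$. This class includes all elementary functions and is closed under integration.

Let $L_0\ne0$ and put $q=y^2$. System (7) defines the derivation

$$
D\rho=2\rho(\mu+x-\rho),\qquad Dx=q-x^2-\delta,\qquad Dq=-4(x+\rho)q .
$$

Give $\rho,x,q$ the degrees $1,1,2$. The part $D_1$ of $D$ that raises the degree is obtained by setting $\mu=\delta=0$, so it does not depend on the parameters. Passing to this part is a standard device [8]. In the variables $u=x/\rho$ and $v=q/\rho^2$ we have $D_1=\rho E$, where

$$
Eu=v+2u-3u^2,\qquad Ev=-8uv,\qquad E\rho=2(u-1)\rho .
$$

**Step 1: invariant curves through the origin.** Let $B(u,v)$ be an irreducible polynomial that vanishes at the origin, divides $EB$, and is not proportional to $v$. By Puiseux's theorem, the invariant curve $B=0$ has a convergent branch $u=-\psi(v)$, where $\psi=\sum c_nv^n$ has positive, possibly fractional, exponents. Invariance means that

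$$
2\psi=v+\Big(4v\frac d{dv}-3\Big)\psi^2 .
$$

The smallest noninteger exponent on the left could not occur on the right, so all exponents are integers. Then

$$
c_1=\tfrac12,\qquad 2c_n=(4n-3)\sum_{i+j=n}c_ic_j\quad(n\ge2).
$$

All coefficients are positive, and $c_n\ge(4n-3)c_{n-1}/2$ for $n\ge3$. The series diverges, so no such $B$ exists.

**Step 2: homogeneous rational functions.** We prove two facts about a nonzero homogeneous rational function $f=\rho^dF(u,v)$ over $\mathbb C$.

*(i) If $D_1f/f$ is a linear form in $\rho$ and $x$, then $f$ is a constant times $\rho^mq^n$. In particular, $D_1f=0$ only for constant $f$.*

Here $EF/F$ is an affine function of $u$. Hence every irreducible factor $B$ of the numerator or denominator of $F$ divides $EB$. By Step 1, $F=v^nG$ with $G$ regular and nonzero at the origin.

The function $E\ln G$ is again affine in $u$. Its Taylor expansion is also a multiple of $v+2u$ plus terms of higher order. Comparing the two forms gives $EG=0$.

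If $G-G(0,0)$ were nonzero, it would likewise equal $v^lG_1$ with $G_1$ regular and nonzero at the origin, and $E\ln G_1=8lu$. The same comparison gives $l=0$, which is impossible because $G-G(0,0)$ vanishes at the origin. So $G$ is constant. Finally,

$$
D_1\ln(\rho^mq^n)=2m(x-\rho)-4n(x+\rho)
$$

vanishes only for $m=n=0$.

*(ii) The equation $D_1f=1$ has no such solution.*

A solution would have $d=-1$ and $EF-2(u-1)F=1$. Each irreducible factor $B$ of the denominator must divide $EB$, since otherwise $EF$ has a pole of higher order than $F$. By Step 1, $F=v^{-n}G$ with $n\ge0$ and $G$ regular at the origin. For $n>0$ we may take $\phi(u)=G(u,0)\not\equiv0$. Setting $v=0$ gives

$$
(2u-3u^2)\phi'+\big(2+(8n-2)u\big)\phi=\begin{cases}0,&n>0,\\1,&n=0.\end{cases}
$$

For $n>0$, the lowest Taylor term $\phi_ju^j$ gives $(2j+2)\phi_j=0$, a contradiction. For $n=0$, the general solution is $\phi=[1+a(2-3u)^{1/3}]/u$. It is rational only for $a=0$, and then it has a pole at the origin. This proves (ii).

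The last assertion of (i) and statement (ii) hold over any coefficient field of characteristic zero, because the finitely many coefficients involved generate a field that embeds in $\mathbb C$.

**Step 3: linear equations.** Let $\mathcal F\supset\mathbb C$ be a differential field. Regard $\rho,x,q$ as indeterminates over $\mathcal F$, and extend its derivation by $D$. We claim that

$$
f\in\mathcal F(\rho,x,q),\quad Df=af+b,\quad a,b\in\mathcal F\qquad\Longrightarrow\qquad f\in\mathcal F. \tag{18}
$$

Suppose that $f\notin\mathcal F$, and expand $f$ in homogeneous components of decreasing degree. Subtracting an element of $\mathcal F$ changes only $b$, so we may assume that the leading component $f_d$ is not in $\mathcal F$.

Only $D_1$ raises the degree. The component of degree $d+1$ of the equation is therefore $D_1f_d=0$ if $d\ne-1$, and $D_1f_d=b$ if $d=-1$. Both are excluded by Step 2.

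**Step 4: algebraic independence.** If $\rho$ is constant, (7) shows that the solution is a rotating wave. Assume that it is not. We show that $\rho(t),x(t),q(t)$ are algebraically independent over $\mathbb C$.

Suppose that their transcendence degree is two. Their polynomial relations are then generated by one irreducible polynomial $A$, and $DA=\Lambda A$ with $\deg\Lambda\le1$. By (i), the leading component of $A$ is a constant times $\rho^mq^n$.

The quotient $f=A/(\rho^mq^n)$ then satisfies $Df=af$ with a constant $a$, so $f$ is constant by (18). This is impossible, since $\rho$ and $q$ do not vanish on the solution.

Suppose that the transcendence degree is one. Then $\rho,x,q$ are meromorphic functions on a compact Riemann surface, and $D$ is a meromorphic vector field on it. Take a pole of $\rho$, with local coordinate $\zeta$, and write $D=\zeta^lh(\zeta)\,d/d\zeta$ with $h(0)\ne0$. The identity

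$$
8\rho=4\mu-2\frac{D\rho}\rho-\frac{Dq}q
$$

forces $l\le0$. Hence $\rho,x,q$ are Puiseux series in the local time $s=\int_0^\zeta d\zeta/(\zeta^lh)$, and $D=d/ds$.

Let $\alpha<0$ and $\beta$ be the leading exponents of $\rho$ and $q$. The three equations give

$$
\rho=-\frac{2\alpha+\beta}{8s}+o(s^{-1}),\qquad x=\frac{x_1}s+o(s^{-1}),\qquad q=\frac{x_1(x_1-1)}{s^2}+o(s^{-2}),
$$

where $x_1=(2\alpha-\beta)/8$. Thus $\alpha\ge-1$ and $\beta\ge-2$. Moreover, $\beta=-2$ exactly when $x_1\notin\{0,1\}$. Every remaining possibility violates this last condition:

- If $\alpha=-1$ and $\beta=-2$, then $x_1=0$.
- If $\alpha=-1$ and $\beta>-2$, then $x_1<0$.
- If $\alpha>-1$, then $\beta=-2\alpha>0$ and $x_1=\alpha/2<0$.

The transcendence degree is therefore three.

**Step 5: climbing the tower.** The last step is a classical argument of differential algebra (compare [9, 10]). Suppose that $\rho,x,q$ are algebraically independent over $\mathcal F=F_{j-1}$ but dependent over $\mathcal F(z)$. Then $z$ is transcendental over $\mathcal F$ and algebraic over $\mathcal F(\rho,x,q)$. Let $z^n+a_1z^{n-1}+\dots+a_n=0$ be its minimal equation, and differentiate it.

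If $\dot z=b\in\mathcal F$, minimality gives $\dot a_1=-nb$. Then $a_1\in\mathcal F$ by (18), and $nz+a_1$ is constant.

If $\dot z=bz$ with $b\in\mathcal F$, minimality gives $\dot a_n=nba_n$, where $a_n\ne0$. Then $a_n\in\mathcal F$, and $z^n/a_n$ is constant.

In both cases $z$ is algebraic over $\mathcal F$, a contradiction. Hence $\rho,x,q$ remain independent over every field of the tower, and $\rho\notin F_m$. If $Z$ were expressible by quadratures, so would be $Z^*$ and $\rho=ZZ^*$. Since (6) and (10) are elementary, we arrive at the following dichotomy.

**Result 4.** *For every $K$ and $\sigma$, the mean field $Z(t)$ of a solution of (1) is expressible by quadratures if and only if the solution lies on $M$ or is a rotating wave (10). The same holds for $|Z(t)|^2$.*

## 6. Conclusion

We have extended the exact solution and the classification of [7] from the orthogonal manifold to the whole phase space of system (1). The general solution is the convergent series (14). The solutions of [7], together with the rotating waves (10), exhaust those that have a finite expression in quadratures. The analytical solutions anticipated in [7] thus exist as series, but the waves are the only new closed forms.

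The Lyapunov function (8) shows that the two additional dimensions contain no new attractors, tori or chaos. Almost every trajectory converges to a stationary state or a limit cycle on the orthogonal manifold. These conclusions are exact for the reduced equations. How accurately those equations describe a finite population is a separate question that we have not addressed.

## References

[1] Matthews P C, Mirollo R E and Strogatz S H 1991 *Physica D* **52** 293

[2] Ott E and Antonsen T M 2008 *Chaos* **18** 037113; 2009 *Chaos* **19** 023117

[3] Cestnik R and Martens E A 2024 *Phys. Rev. Lett.* **132** 057201

[4] Tokunaga K 2026 Exact low-dimensional reduction theory for populations of Stuart–Landau oscillators, arXiv:2608.04000

[5] Millán A P, Poyato D, Reynolds D N and Tudisco F 2025 Synchronization of coupled Stuart–Landau oscillators: how heterogeneity can facilitate synchronization, arXiv:2510.05243

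[6] De Monte S and d'Ovidio F 2002 *Europhys. Lett.* **58** 21 (arXiv:cond-mat/0101441)

[7] Pritula G M, Prytula V I and Usatenko O V 2016 Integrable order parameter dynamics of globally coupled oscillators, arXiv:1606.02526

[8] Yoshida H 1983 *Celest. Mech.* **31** 363

[9] Rosenlicht M 1976 *Pacific J. Math.* **65** 485

[10] Srinivasan V R 2015 Liouvillian solutions of first order non linear differential equations, arXiv:1512.03615
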